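\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{{\bf E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\amr}{\operatorname{amr}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bq}{{\bf q}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\by}{{\bf y}}

\title{A short proof of the bounds on the average minimum rank of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hall, Hogben, Martin and Shader showed that the minimum rank of the random graph $G(v,1/2)$ is concentrated about its mean, and that for large $v$ this mean lies between $0.146907v$ and $0.5v+\sqrt{7v\ln v}$. We give a short proof, valid for every edge probability, which uses only linear algebra, Jensen's inequality and the bounded differences inequality. Its main step is a one-page proof of Hall's Delta Theorem, $\mr(G)\le v-\delta(G)$.
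\end{abstract}

\noindent {\bf AMS subject classifications:} 05C50; 05C80; 15A03

\noindent {\bf Keywords:} minimum rank; random graph; Delta Theorem; orthogonal representation; zero-pattern

\section{Introduction}\label{sintro}

A real symmetric $v\times v$ matrix $A=[a_{ij}]$ determines a simple graph $\G(A)$ on $\{1,\dots,v\}$, in which distinct vertices $i$ and $j$ are adjacent exactly when $a_{ij}\ne0$. For a graph $G$ on these vertices, the {\em minimum rank} is
$$\mr(G)=\min\{\rank A : \G(A)=G\},$$
and $\mr_+(G)$ is the same minimum taken over positive semidefinite matrices. We write $e(G)$ for the number of edges of $G$ and $\delta(G)$ for its minimum degree. See \cite{FH} for background.

A 2006 workshop at the American Institute of Mathematics asked how large $\mr(G)$ is on average. Let $G(v,p)$ be the random graph whose edges are present independently with probability $p$, where $0<p<1$ is fixed. The {\em average minimum rank} over the labeled graphs of order $v$ is then
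$$\amr(v)=\E[\mr(G(v,1/2))].$$
Our purpose is to give a simpler proof of the following theorem of Hall, Hogben, Martin and Shader.

\begin{thm}[\cite{HHMS}]\label{main}
The following statements hold.
\begin{enumerate}
\item\label{it1} The probability that $|\mr(G(v,1/2))-\amr(v)|<\sqrt{v\ln\ln v}$ tends to $1$ as $v\to\infty$.
\item\label{it2} For all large $v$, \ $0.146907v<\amr(v)<0.5v+\sqrt{7v\ln v}$.
\end{enumerate}
\end{thm}

Part \ref{it1} already has a short proof, which we give in Section \ref{sconc}. The simplifications concern part \ref{it2}. In Section \ref{slow}, one generating function inequality replaces the conditioning on the number of edges and the Stirling estimates of \cite{HHMS}. In Section \ref{sup}, a direct construction replaces both the Lov\'asz--Saks--Schrijver theorem and the analysis of the connectivity of $G(v,p)$. We also recover the bounds of \cite{HHMS} on $\mr(G(v,p))$ for general $p$. Section \ref{smore} records two by-products that are not needed for Theorem \ref{main}.

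\section{Concentration of minimum rank}\label{sconc}

This section follows \cite{HHMS} in using the vertex exposure method of Shamir and Spencer \cite{SS}. We need the standard bounded differences inequality, which is the only result that we quote without proof.

\begin{thm}[{\cite[Lemma 1.2]{McD}}]\label{bdd}
Let $Y$ be a function of $n$ independent random variables, and suppose that changing any one of them changes $Y$ by at most $b$. For $s>0$, each of $\Pr[Y-\E[Y]\ge s]$ and $\Pr[Y-\E[Y]\le -s]$ is at most $\exp(-2s^2/(nb^2))$.
\end{thm}

\begin{cor}\label{conc}
If $G$ is distributed as $G(v,p)$ and $s>0$, then
$$\Pr\bigl[\,|\mr(G)-\E[\mr(G)]|\ge s\,\bigr]\le 2e^{-s^2/(2v)}.$$
\end{cor}

\begin{proof}
The graph is determined by the $v$ independent sets $\{j<i : j\text{ is adjacent to }i\}$. A change in the $i$th set can be matched by altering row and column $i$ of a matrix of minimum rank, and this alters the rank by at most $2$. So Theorem \ref{bdd} applies with $n=v$ and $b=2$.
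\end{proof}

For $s=\sqrt{v\ln\ln v}$ the bound is $2/\sqrt{\ln v}$, which proves Theorem \ref{main}(\ref{it1}).

\section{A lower bound on expected minimum rank}\label{slow}

Here we show that few graphs have small minimum rank. As in \cite{HHMS}, the tool is the linear independence argument of R\'onyai, Babai and Ganapathy \cite{RBG} for zero-patterns. We apply it to one value of $e(G)$ at a time and add up the results with weights, so that no binomial coefficient has to be estimated.

\begin{lem}\label{count}
For $0<x<1$,
$$\sum_G x^{2e(G)}(1-x)^{v\mr(G)}\le v+1,$$
where $G$ runs over all graphs on $\{1,\dots,v\}$.
\end{lem}

\begin{proof}
Fix $r\in\{0,\dots,v\}$. A real symmetric matrix of rank $r$ has the form $\sum_{k=1}^r\lambda_k\bq_k\bq_k^T$, so it equals $X^TX$ for the complex $r\times v$ matrix $X$ with rows $\sqrt{\lambda_k}\,\bq_k^T$. For each graph $G$ with $\mr(G)=r$, choose such a matrix $X_G$ with $\G(X_G^TX_G)=G$, and define
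$$f_G(X)=\prod_{\{i,j\}\in E(G)}(X^TX)_{ij}.$$
This is a homogeneous polynomial of degree $2e(G)$ in the $rv$ entries of $X$.

We have $f_G(X_H)\ne0$ exactly when $E(G)\subseteq E(H)$, and if $e(G)=e(H)$ this means $G=H$. So the $f_G$ of any one degree are linearly independent, and there are at most as many of them as there are monomials of that degree. Summing over the degrees gives
$$\sum_{G:\,\mr(G)=r}x^{2e(G)}\le\sum_{\text{monomials }m}x^{\deg m}=(1-x)^{-rv}.$$
Multiply by $(1-x)^{rv}$ and sum over $r$.
\end{proof}

Put $h(p)=-p\ln p-(1-p)\ln(1-p)$.

\begin{thm}\label{lower}
If $G$ is distributed as $G(v,p)$ and $0<x<1$, then
$$\E[\mr(G)]\ge\frac{\binom v2\bigl(h(p)+2p\ln x\bigr)-\ln(v+1)}{-v\ln(1-x)}.$$
\end{thm}

\begin{proof}
The probability of a given graph $G$ is $P(G)=p^{e(G)}(1-p)^{\binom v2-e(G)}$. Lemma \ref{count} says that the random variable $Z=x^{2e(G)}(1-x)^{v\mr(G)}/P(G)$ has $\E[Z]\le v+1$. Since $\E[e(G)]=p\binom v2$, Jensen's inequality gives
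$$\ln(v+1)\ge\E[\ln Z]=2p\binom v2\ln x+v\,\E[\mr(G)]\ln(1-x)+\binom v2h(p).\qedhere$$
\end{proof}

Take $p=1/2$ and $x=17/22$. As $\ln(17/11)>0.435318$ and $\ln(22/5)<1.481605$, we obtain
$$\amr(v)\ge\frac{\ln(17/11)}{2\ln(22/5)}\,(v-1)-o(1)>0.1469075\,(v-1)-o(1).$$
This proves the lower bound in Theorem \ref{main}(\ref{it2}).

For general $p$, the constant $c(p)$ of \cite{HHMS} is the positive solution $c$ of
$$2c\ln(1+p/c)+2p\ln(1+c/p)=h(p).$$
With $x=p/(c+p)$ this reads $h(p)+2p\ln x=-2c\ln(1-x)$, so Theorem \ref{lower} gives $\E[\mr(G(v,p))]\ge c(p)(v-1)-o(1)$. By Corollary \ref{conc}, it follows that $\Pr[\mr(G(v,p))\le c'v]\to0$ for every $c'<c(p)$.

\section{An upper bound on expected minimum rank}\label{sup}

Here we bound minimum rank in terms of minimum degree and then apply the bound to $G(v,p)$.

The proof in \cite{HHMS} rests on the theorem of Lov\'asz, Saks and Schrijver \cite{LSS} that $\mr_+(G)\le v-\kappa(G)$, where $\kappa$ is the vertex connectivity. That theorem is proved by a double induction comparing different orderings of the vertices, both in \cite{LSS} and in the later proof of Gortler and Theran \cite{GT}. One must then also show that $\kappa=\delta$ with high probability. The second step is unnecessary if one uses the following stronger theorem, which was conjectured by Maehara in 1987 and recently proved by Hall.

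\begin{thm}[Delta Theorem \cite{Hall}]\label{delta}
Every graph $G$ on $v$ vertices satisfies $\mr(G)\le\mr_+(G)\le v-\delta(G)$.
\end{thm}

We prove this from scratch. As in \cite{LSS}, we choose one vector at a time, orthogonal to the vectors of the earlier non-neighbors. From \cite{Hall} we take the greedy vertex ordering (the maximum cardinality search of \cite{TY}) and the plan of showing that the sets in Lemma \ref{minor} are represented by independent vectors. Hall does this by parametrizing the whole construction and developing a calculus of ``hanging garden diagrams'' to show that certain leading monomials do not cancel. We instead weight the inner product so that the vectors converge to the rows of a generic staircase matrix, for which independence is immediate. To our knowledge this step is new.

Let $d=v-\delta(G)$. Number the vertices greedily: once $1,\dots,s-1$ have been chosen, let $s$ be a remaining vertex with the fewest non-neighbors among them. Put
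$$N_i=\{j<i : j\text{ is not adjacent to }i\},\qquad n_i=|N_i|.$$
Then $n_i<d$. Since $i$ was available when $s$ was chosen,
\begin{equation}\label{greedy}
n_s\le|N_i\cap\{1,\dots,s-1\}|\qquad\text{for }s<i.
\end{equation}

Choose vectors $\bw_i=(w_{i1},\dots,w_{id})\in\R^d$, for $i=1,\dots,v$, as follows. The first $n_i$ entries of $\bw_i$ are zero. All the remaining entries of all the vectors, which we call {\em free}, are algebraically independent over $\mathbb Q$. For a set $S$ of at most $d$ vertices, let $W_S$ be the square matrix whose rows are the first $|S|$ entries of the vectors $\bw_s$, $s\in S$, in increasing order of $s$.

\begin{lem}\label{minor}
If $S=N_i$, or $S=N_i\cup\{j\}$ with $j<i$, then $W_S$ is invertible.
\end{lem}

\begin{proof}
Let $s$ be the $k$th smallest element of $S$. Since $N_i\subseteq S$, inequality (\ref{greedy}) gives $n_s\le k-1$, so the $k$th diagonal entry $w_{sk}$ of $W_S$ is free. Thus $\det W_S$ is an integer polynomial in the free entries, in which the product of the diagonal entries has coefficient $1$. Hence $\det W_S\ne0$.
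\end{proof}

\begin{proof}[Proof of Theorem \ref{delta}]
For $t>0$, give $\R^d$ the inner product $\langle\ba,\bb\rangle_t=\sum_{k=1}^dt^ka_kb_k$. By induction on $i$ we construct vectors $\bu_i=\bu_i(t)$, defined for all small $t>0$, such that
\begin{itemize}
\item[(a)] $\bu_i\to\bw_i$ as $t\to0$;
\item[(b)] for all small $t$ and all $j<i$, \ $\langle\bu_j,\bu_i\rangle_t=0$ if and only if $j\in N_i$.
\end{itemize}
This suffices, because for small $t$ the Gram matrix $[\langle\bu_i,\bu_j\rangle_t]$ is then positive semidefinite, has rank at most $d$, and has graph $G$.

Suppose that $\bu_1,\dots,\bu_{i-1}$ have been constructed. Write $n=n_i$, and set
$$\bu_i=(t^nz_1,\ t^{n-1}z_2,\ \dots,\ tz_n,\ w_{i,n+1},\ \dots,\ w_{id}),$$
with $z_1,\dots,z_n$ to be determined (if $n=0$, then $\bu_i=\bw_i$). For $j<i$,
\begin{equation}\label{scaled}
t^{-(n+1)}\langle\bu_j,\bu_i\rangle_t=\sum_{k=1}^nu_{jk}z_k+\sum_{k=n+1}^dt^{k-n-1}u_{jk}w_{ik}.
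\end{equation}
The last sum does not involve the $z_k$, and it tends to $w_{j,n+1}w_{i,n+1}$ as $t\to0$.

Requiring (\ref{scaled}) to vanish for each $j\in N_i$ gives $n$ linear equations in $z_1,\dots,z_n$. Their constant terms converge, and their coefficient matrix converges to the invertible matrix $W_{N_i}$. So for small $t$ they have a unique solution, and this solution tends to a finite limit $(z_1^*,\dots,z_n^*)$. The first $n$ entries of $\bu_i$ therefore tend to $0$, which proves (a).

For each $j<i$, the quantity (\ref{scaled}) now tends to
$$(w_{j1},\dots,w_{j,n+1})\,\by,\qquad\text{where }\by=(z_1^*,\dots,z_n^*,w_{i,n+1})^T.$$
Here $\by\ne0$, because $w_{i,n+1}$ is free. The limit is zero for every $j\in N_i$. If it were also zero for some $j<i$ outside $N_i$, then $W_{N_i\cup\{j\}}\,\by=0$, contrary to Lemma \ref{minor}. So for such $j$ we have $\langle\bu_j,\bu_i\rangle_t\ne0$ when $t$ is small, which proves (b).
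\end{proof}

\begin{cor}\label{upper}
If $G$ is distributed as $G(v,p)$ with $v\ge3$, then
$$\E[\mr(G)]\le\E[\mr_+(G)]\le(1-p)v+\sqrt{v\ln v}+2<(1-p)v+\sqrt{7v\ln v}.$$
\end{cor}

\begin{proof}
The number of non-neighbors of a given vertex is a sum of $v-1$ independent indicators of mean $1-p$. By Theorem \ref{bdd}, it exceeds $(1-p)v+\sqrt{v\ln v}$ with probability at most $v^{-2}$. Hence, with probability at least $1-1/v$,
$$v-\delta(G)\le(1-p)v+\sqrt{v\ln v}+1.$$
Since $v-\delta(G)\le v$ always, the exceptional event adds at most $1$ to the expectation. Now apply Theorem \ref{delta}.
\end{proof}

The case $p=1/2$ is the upper bound in Theorem \ref{main}(\ref{it2}), and the proof of Theorem \ref{main} is complete.

\section{Further bounds for $\mr$ and $\nu$}\label{smore}

Each of the last two sections gives a little more than was needed.

First, the constant in the lower bound can be raised. Every real $r\times v$ matrix with $r\le v$ is $QR$, with $Q$ orthogonal and $R$ zero below the diagonal, and $f_G(QR)=f_G(R)$. So a linear combination of the $f_G$ that vanishes on all such $R$ vanishes on all real matrices, and is the zero polynomial. In Lemma \ref{count} we may therefore set $\binom r2$ of the variables to zero, which replaces $rv$ by $\phi(r)=rv-\binom r2$. (Normalizing a factorization to save variables is a familiar device; see for example \cite{PT}.) Since $\phi$ is concave, the proof of Theorem \ref{lower} then gives $\phi(\E[\mr(G(v,p))])\ge(c(p)-o(1))v^2$, that is,
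$$\E[\mr(G(v,p))]\ge\bigl(1-\sqrt{1-2c(p)}-o(1)\bigr)v.$$
In particular, $\amr(v)>0.159v$ for large $v$.

Second, the Gram matrix $A$ of Section \ref{sup} satisfies the Strong Arnold Hypothesis: no nonzero real symmetric matrix $X$ supported on the non-edges of $G$ has $AX=0$. The argument is the one in \cite{Hall}. If column $i$ is the last nonzero column of such an $X$, then it is supported on $N_i$, and $AX=0$ gives $\sum_{j\in N_i}x_{ji}\bu_j=0$. For small $t$ this contradicts (a) and the invertibility of $W_{N_i}$. Now $\nu(G)$ is by definition the largest nullity of a positive semidefinite matrix that has graph $G$ and satisfies this hypothesis. So we recover Hall's inequality $\nu(G)\ge\delta(G)$, and with it $\E[\nu(G(v,p))]\ge pv-\sqrt{v\ln v}-2$ for $v\ge3$.

\end{document}
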